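# A SHORT PROOF OF BAXENDALE'S COMPUTABLE CONVERGENCE RATES FOR GEOMETRICALLY ERGODIC MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Baxendale's theorem on the geometric convergence of Markov chains under minorization, drift and strong aperiodicity. The main step is a quantitative form of Kendall's renewal theorem. It rests on one observation: the tail generating function of the increments, multiplied by a linear factor, has positive real part on a disc of radius greater than one. Two one-step inequalities for the residual kernel then complete the proof, whether or not the small set is an atom. For all values of the parameters, the rate is strictly better than Baxendale's and the multiplicative constant is no larger. His refinements for reversible chains are also recovered.

## 1. Introduction

Let $P$ be a Markov transition kernel on a measurable space $(S,\mathcal B)$, and write $\mu(f)=\int f\,d\mu$. We work under the three hypotheses of Baxendale [1].

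(A1) *Minorization.* For some $C\in\mathcal B$, some $\tilde\beta>0$ and some probability measure $\nu$, we have $P(x,\cdot)\ge\tilde\beta\nu$ whenever $x\in C$.

(A2) *Drift.* For some measurable $V:S\to[1,\infty)$, some $0<\lambda<1$ and some $K<\infty$, we have $PV\le\lambda V$ on $S\setminus C$ and $PV\le K$ on $C$.

(A3) *Strong aperiodicity.* $\tilde\beta\nu(C)\ge\beta>0$.

The next statement is the main theorem of [1], with improved constants.

**Theorem 1.1.** *Under* (A1)–(A3), *$P$ has exactly one stationary probability measure $\pi$, and $\pi(V)<\infty$. Let $\rho<1$ and, for $\rho<\gamma<1$, $M<\infty$ be the constants of Section* 2.1; *these are explicit functions of $(\beta,\tilde\beta,\lambda,K)$ and $(\gamma,\beta,\tilde\beta,\lambda,K)$, respectively. Then*
$$
|P^ng(x)-\pi(g)|\le MV(x)\gamma^n \tag{1}
$$
*for every $x\in S$, $n\ge0$ and measurable $g$ with $|g|\le V$. In particular,* (1) *holds with the values of $\rho$ and $M$ given in* [1], *Section* 2.1.

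The bound (1) is proved in Sections 3 and 4. The last sentence of the theorem is a comparison of formulas, carried out in Section 6.1.

Earlier work falls mainly into two groups. The *renewal method* of Meyn and Tweedie [11], refined by Baxendale [1] and Bednorz [2], reduces (1) to a quantitative version of Kendall's theorem [9]. In [1] and [2] that version comes from lower bounds on the modulus of a generating function, found on the unit circle and then carried outward. The reduction is made first for an atom and then for a split chain, and it takes qualitative geometric ergodicity as known. The *coupling and contraction method* [14] includes the very short proof of Hairer and Mattingly [6]. That proof needs a minorization on a large sublevel set of $V$, which (A1)–(A3) do not provide. Section 6 discusses these and other approaches.

Baxendale also obtained better rates for reversible chains. They follow from the same reduction, and we prove them in Section 5.

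**Theorem 1.2.** *If* (A1)–(A3) *hold and $P$ is self-adjoint on $L^2(\pi)$, then* (1) *holds with the constants of Section* 2.2.

**Theorem 1.3.** *If in addition $P$ is positive semidefinite on $L^2(\pi)$, then* (1) *holds with the constants of Section* 2.3.

Our proof belongs to the renewal method. Let $u_n$ be the renewal sequence of an increment law $b_n$ with tails $c_n=\sum_{k>n}b_k$. We show that, for $r>1$,
$$
(r-1)\sum_{n\ge1}n^2c_nr^{n-1}<b_1
\quad\Longrightarrow\quad
|u_n-u_\infty|\le4r^{-n-1}. \tag{2}
$$
The reason is that $1-\cos nt\le n^2(1-\cos t)$. This forces a linear multiple of $\sum c_nz^n$ to have positive real part for $|z|\le r$. Its reciprocal then has positive real part too, and the Taylor coefficients of such a function are controlled by its value at $0$. Thus one inequality gives both the rate and the constant.

The bound (2) also holds for negative $n$, where $u_n=0$. This lets us write $P^ng-\pi(g)$ as one remainder term plus a single convolution with $u_n-u_\infty$, so the difference quotients estimated in [1] never arise. The proof of Theorem 1.1 uses no split chain, stopping times, spectral theory or previous ergodic theorem. Its only outside tools are Hölder's inequality, Cauchy's formula and the minimum principle for harmonic functions.

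## 2. The constants $\rho$ and $M$

By (A3) the set $C$ is nonempty, so $\tilde\beta\le1\le K$ and $\nu(V)\le K/\tilde\beta$. Put $\widetilde K=K/\tilde\beta$. As in [1], any other upper bound for $\nu(C)+\int_{S\setminus C}V\,d\nu$ may be used as $\widetilde K$. Set
$$
\alpha_1=1+\frac{\log[(K-\tilde\beta)/(1-\tilde\beta)]}{\log\lambda^{-1}},
\qquad
\alpha_2=1+\frac{\log\widetilde K}{\log\lambda^{-1}},
$$
with $\alpha_1=1$ in the atomic case $\tilde\beta=1$, and
$$
D(r)=1-(1-\tilde\beta)r^{\alpha_1},\qquad
L(r)=\frac{\tilde\beta r^{\alpha_2}}{D(r)}.
$$
The set $J=\{r\in(1,\lambda^{-1}]:D(r)>0\}$ is a nonempty interval. Call its right endpoint $R_0$. For $1<r<R_0$ and $\Gamma>0$, let
$$
B(r)=1+\frac{r(K-1)}{1-r\lambda},\qquad
M(r,\Gamma)=\frac{r\lambda}{1-r\lambda}+\frac{B(r)}{D(r)}\bigl(1+\Gamma L(r)\bigr). \tag{3}
$$
In all three theorems $M=M(r,\Gamma)$ with $r=1/\gamma$. Only $\rho$ and $\Gamma$ vary.

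**2.1. Constants for Theorem 1.1.** Fix any $R\in J$, for instance $R=\lambda^{-1}$ if $\tilde\beta=1$. Let $N=(L(R)-1)/(R-1)$, which is at least $1$ because $L(R)\ge R$. The function
$$
\varepsilon(r)=\frac{4N}{e^2\beta}\cdot\frac{r-1}{r\,(\log(R/r))^2} \tag{4}
$$
is an increasing bijection from $(1,R)$ onto $(0,\infty)$. Define $\rho$ by $\varepsilon(1/\rho)=1$, and take
$$
\Gamma=\min\left\{\frac4r,\ \frac{2(1+\varepsilon(r))}{r-1+\varepsilon(r)}\right\}. \tag{5}
$$
For $\gamma\ge1/2$ this is simply $\Gamma=4\gamma$.

**2.2. Constants for Theorem 1.2.** Take $1/\rho=\sup\{t\in J:L(t)<1+2\beta t\}$ and $\Gamma=r$.

**2.3. Constants for Theorem 1.3.** Take $1/\rho=R_0$ and $\Gamma=r$.

## 3. Kendall's theorem

Let $(b_n)_{n\ge1}$ be a probability distribution with finite mean, and put $c_n=\sum_{k>n}b_k$ for $n\ge0$. Define the renewal sequence on all of $\mathbb Z$ by
$$
u_n=0\quad(n<0),\qquad u_0=1,\qquad u_n=\sum_{k=1}^nb_ku_{n-k}\quad(n\ge1).
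$$
Then $0\le u_n\le1$. For $|z|<1$, the generating functions of these sequences satisfy
$$
1-b(z)=(1-z)c(z),\qquad (1-z)c(z)u(z)=1. \tag{6}
$$
We write $u_\infty=1/c(1)$.

**Theorem 3.1.** *Let $r>1$ and $0<\varepsilon<1$, and suppose that*
$$
(r-1)\sum_{n\ge1}n^2c_nr^{n-1}\le\varepsilon b_1. \tag{7}
$$
*Then*
$$
|u_n-u_\infty|\le\frac{2(1+\varepsilon)}{r-1+\varepsilon}\,r^{-n}\qquad\text{for all }n\in\mathbb Z.
$$

*Proof.* By (7) and $b_n\le c_{n-1}$, the series $b(z)$ and $c(z)$ converge absolutely for $|z|\le r$. On this disc consider
$$
h(z)=[\varepsilon(1-z)+r-1]\,c(z)=\varepsilon(1-b(z))+(r-1)c(z).
$$
The first expression gives $h(r)=(1-\varepsilon)(r-1)c(r)>0$. The second, together with $0\le1-\cos nt\le n^2(1-\cos t)$, gives
$$
\begin{aligned}
\Re h(re^{it})-h(r)&=\sum_{n\ge1}\bigl(\varepsilon b_n-(r-1)c_n\bigr)r^n(1-\cos nt)\\
&\ge(1-\cos t)\Bigl(\varepsilon b_1r-(r-1)\sum_{n\ge1}n^2c_nr^n\Bigr)\ \ge\ 0.
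\end{aligned}
$$
By the minimum principle, $\Re h>0$ on the whole closed disc. So $p=1/h$ is continuous there, is holomorphic inside and has positive real part.

Write $p(z)=\sum p_nz^n$, with $p_n=0$ for $n<0$, and note that $p_0=1/(r-1+\varepsilon)$. For $n\ge1$, Cauchy's formula gives Carathéodory's inequality
$$
|p_n|r^n=\Bigl|\frac1\pi\int_0^{2\pi}e^{-int}\,\Re p(re^{it})\,dt\Bigr|
\le\frac1\pi\int_0^{2\pi}\Re p(re^{it})\,dt=2p_0.
$$
Thus $|p_n|\le2p_0r^{-n}$ for every $n\in\mathbb Z$.

By (6) and the definition of $h$, we have $u(z)=\bigl(\varepsilon+\frac{r-1}{1-z}\bigr)p(z)$ and $u_\infty=(r-1)p(1)$. Comparing coefficients,
$$
u_n-u_\infty=\varepsilon p_n-(r-1)\sum_{k>n}p_k\qquad(n\in\mathbb Z).
$$
Since $(r-1)\sum_{k>n}r^{-k}=r^{-n}$, the right-hand side has modulus at most $2p_0(\varepsilon+1)r^{-n}$. $\square$

Letting $\varepsilon\uparrow1$ gives (2).

**Corollary 3.1.** *In the notation of Section* 2.1, *suppose that $b_1\ge\beta$ and $b(R)\le L(R)$. If $1<r<1/\rho$, then $|u_n-u_\infty|\le\Gamma r^{-n}$ for all $n\in\mathbb Z$, with $\Gamma$ as in* (5).

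*Proof.* We have $c(R)=(b(R)-1)/(R-1)\le N$. Maximizing over real $n\ge0$ shows that $n^2(r/R)^n\le4e^{-2}(\log(R/r))^{-2}$. Hence the left-hand side of (7) is at most $\varepsilon(r)\beta$, and Theorem 3.1 applies with every $\varepsilon\in[\varepsilon(r),1)$. $\square$

**Remark 3.1.** In (2), $b_1$ cannot be replaced by a larger multiple of $b_1$. If $b_1+b_2=1$ with $0<b_2<1$, the hypothesis of (2) says $r<1/b_2$. Since $c(z)=1+b_2z$, the number $1/b_2$ is exactly the radius of convergence of $\sum_{n\ge0}(u_n-u_\infty)z^n$.

## 4. Proof of Theorem 1.1

Put
$$
s=\tilde\beta\mathbf 1_C,\qquad Q(x,\cdot)=P(x,\cdot)-s(x)\nu,\qquad G_r=\sum_{n\ge0}r^nQ^n.
$$
By (A1) the residual kernel $Q$ is nonnegative, and $Q1=1-s$. We abbreviate $B(r)$, $D(r)$ and $L(r)$ to $B$, $D$ and $L$.

**4.1. The residual kernel.** For nonnegative measurable functions $f$, $F$ and $w$,
$$
f+rQF\le F+w\quad\Longrightarrow\quad G_rf\le F+G_rw. \tag{8}
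$$
Indeed, induction on $m$ gives $\sum_{n<m}r^nQ^nf+r^mQ^mF\le F+\sum_{n<m}r^nQ^nw$.

**Proposition 4.1.** (i) *For $r\in J$, we have $G_r\mathbf 1_C\le V/D$ and $r\nu(G_rs)\le L$.*

(ii) *We have $G_1s=1$ and, for $1<r<R_0$,*
$$
G_rV\le\Bigl(\frac1{1-r\lambda}+\frac BD\Bigr)V,\qquad r\tilde\beta\,\nu(G_rV)\le BL.
$$

*Proof.* (i) Write $r=\lambda^{-\theta}$ with $0<\theta\le1$. Let $W=1$ on $C$ and $W=V^\theta$ off $C$. Hölder's inequality gives
$$
QW\le(Q1)^{1-\theta}(QV)^\theta,\qquad r\nu(W)\le r\widetilde K^\theta=r^{\alpha_2}.
$$
Off $C$ it follows that $rQW\le r(\lambda V)^\theta=W$. On $C$ we have $QV\le K-\tilde\beta$, so for $\tilde\beta<1$,
$$
rQW\le r(1-\tilde\beta)^{1-\theta}(K-\tilde\beta)^\theta=(1-\tilde\beta)r^{\alpha_1}=W-D.
$$
For $\tilde\beta=1$, both $rQW$ and $W-D$ vanish on $C$. Thus
$$
D\mathbf 1_C+rQW\le W
$$
everywhere, and (8) yields $G_r\mathbf 1_C\le W/D$. Both claims follow.

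(ii) Let $U=(V-1)/(1-r\lambda)\ge0$. Then
$$
(1-r\lambda)(V+rPU-U)=r(PV-\lambda V)-(r-1).
$$
The right-hand side is negative off $C$. On $C$ it is at most $r(K-\lambda)-(r-1)=(1-r\lambda)B$. Hence
$$
V+r\nu(U)s+rQU=V+rPU\le U+B\mathbf 1_C,
$$
and (8) yields
$$
G_rV+r\nu(U)G_rs\le U+BG_r\mathbf 1_C. \tag{9}
$$
With (i), this proves the bound on $G_rV$. In particular $Q^n1\to0$ pointwise, so $G_1s=\sum_n(Q^n1-Q^{n+1}1)=1$.

Finally, use $rG_rs\ge G_1s=1$ in (9), integrate with respect to $\nu$ and cancel the finite number $\nu(U)$. This leaves $\nu(G_rV)\le B\nu(G_r\mathbf 1_C)$, and (i) completes the proof. $\square$

**4.2. The renewal decomposition.** Apply the notation of Section 3 to $b_n=\nu(Q^{n-1}s)$. Since $G_1s=1$, this is a probability distribution with tails $c_n=\nu(Q^n1)$. By (A3) and Proposition 4.1(i),
$$
b_1\ge\beta,\qquad b(r)=r\nu(G_rs)\le L(r)\quad(r\in J). \tag{10}
$$

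Define $\pi=u_\infty\,\nu G_1$. Its mass is $u_\infty c(1)=1$, and Proposition 4.1(ii) gives $\pi(V)<\infty$ and $\pi(s)=u_\infty$. It is stationary because
$$
\pi P=\pi Q+\pi(s)\nu=(\pi-u_\infty\nu)+u_\infty\nu=\pi.
$$

Next, $\nu Q^kP=\nu Q^{k+1}+b_{k+1}\nu$. Induction on $m\ge0$ and the recursion for $u_n$ therefore give
$$
\nu P^m=\sum_{k\ge0}u_{m-k}\,\nu Q^k,\qquad\text{and so}\qquad \nu(P^ms)=u_{m+1}. \tag{11}
$$

**Proposition 4.2.** *Let $1<r<R_0$, and suppose that $|u_j-u_\infty|\le\Gamma r^{-j}$ for all $j\in\mathbb Z$. Then* (1) *holds with $\gamma=1/r$ and $M=M(r,\Gamma)$.*

*Proof.* Let $|g|\le V$. Since $PV\le KV$, each $P^ng$ is well defined. Telescoping and then using (11), we find
$$
P^ng-Q^ng=\sum_{i=0}^{n-1}Q^i(P-Q)P^{n-1-i}g=\sum_{i,k\ge0}(Q^is)\,u_{n-1-i-k}\,\nu(Q^kg).
$$
Because $G_1s=1$, the same double sum with $u_\infty$ in place of $u_{n-1-i-k}$ converges absolutely to $\pi(g)$. Hence
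$$
P^ng-\pi(g)=Q^ng+\sum_{i,k\ge0}(Q^is)\,(u_{n-1-i-k}-u_\infty)\,\nu(Q^kg).
$$
The hypothesis and Proposition 4.1 now give
$$
r^n|P^ng-\pi(g)|\le r^nQ^nV+\Gamma\,(G_r\mathbf 1_C)\;r\tilde\beta\,\nu(G_rV)\le r^nQ^nV+\frac{\Gamma BL}{D}V.
$$
It remains to see that $r^nQ^nV\le\bigl(\frac{r\lambda}{1-r\lambda}+\frac BD\bigr)V$. For $n\ge1$ this follows from $r^nQ^nV\le G_rV-V$. For $n=0$ it follows from $B\ge1\ge D$. $\square$

*Proof of Theorem* 1.1. By (10), Corollary 3.1 supplies the hypothesis of Proposition 4.2 with $r=1/\gamma$. This proves (1). If $\pi'$ is any stationary probability measure and $g$ is bounded, dominated convergence gives $\pi'(g)=\pi'(P^ng)\to\pi(g)$. Hence $\pi'=\pi$. $\square$

**Remark 4.1.** Since $1/\rho<R_0$, the constant $M$ has a finite limit as $\gamma\downarrow\rho$. So (1) also holds at $\gamma=\rho$.

## 5. Proof of Theorems 1.2 and 1.3

The spectral argument in this section is Baxendale's ([1], Sections 3.2 and 5), who credits Meyn for the positive case. Let $\rho$ be as in Section 2.2 or 2.3, and fix $1<r<1/\rho$. By Proposition 4.2 it suffices to prove $|u_n-u_\infty|\le r^{1-n}$. This is clear for $n\le0$.

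Inner products and norms below are those of $L^2(\pi)$. Since $\pi\ge u_\infty\nu$, the density $f=d\nu/d\pi$ exists and $\|f\|^2\le1/u_\infty$. By (11),
$$
u(z)=1+z\langle(I-zP)^{-1}s,f\rangle\qquad(|z|<1).
$$
So $u$ extends holomorphically to the complement of $(-\infty,-1]\cup[1,\infty)$. If $P$ is positive semidefinite, it extends to the complement of $[1,\infty)$. By (6) and analytic continuation, any zero of $c$ in $|z|<1/\rho$ lies on the excluded rays.

On $[1,1/\rho)$ we have $c>0$. In the setting of Theorem 1.2 we must also consider the negative ray. By (10), the convex function $b(t)-2\beta t$ is less than $1$ at $t=1$ and at points arbitrarily close to $1/\rho$. Therefore
$$
b(-t)\le b(t)-2\beta t<1\qquad(1\le t<1/\rho),
$$
so $c(-t)\ne0$. In both theorems, then,
$$
\sum_{n\ge0}(u_n-u_\infty)z^n=\frac{1/c(z)-1/c(1)}{1-z}
$$
is holomorphic for $|z|<1/\rho$. Hence Proposition 4.2 applies with some finite $\Gamma$.

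Take $g=s-u_\infty$, so that $|g|\le1$, $\pi(g)=0$ and $\|g\|^2\le u_\infty$. Since $\pi(V)<\infty$, (1) gives $\langle P^{2n}g,g\rangle=O(r^{-2n})$. The spectral measure of $g$ is therefore carried by $[-1/r,1/r]$. For $n\ge1$ it follows that
$$
|u_n-u_\infty|=|\langle P^{n-1}g,f\rangle|\le r^{1-n}\|g\|\,\|f\|\le r^{1-n}.\qquad\square
$$

## 6. Relationship to earlier results

**6.1. Baxendale's constants.** Write $\rho_{\rm B}$ and $M_{\rm B}$ for the constants in [1], Section 2. We use only their definitions.

For Theorem 1.1, choose $R$ as in [1]: $R=\lambda^{-1}$ in the atomic case, and his $\widetilde R$ otherwise. His equation (4) then reads $\varepsilon(1/\rho_{\rm B})=1/2$, so $\rho<\rho_{\rm B}$. In Theorems 1.2 and 1.3 we have $\rho=\rho_{\rm B}$. (The alternatives in [1], Section 2.2, reduce to our single formula because $L$ is convex and $L(1)=1$.)

Now let $\rho_{\rm B}<\gamma<1$ and $r=1/\gamma$, and put
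$$
H=\frac{r(K-r\lambda)}{1-r\lambda}=B+r-1\ge B.
$$
Let $K_*$ denote his constant $K_1$ in the general case and $K_2$ in the reversible cases. All summands in his formulas (5) and (6) for $M_{\rm B}$ are nonnegative.

In the atomic case $D=1$ and $L\le rK$. The first three summands of his (5) give
$$
M_{\rm B}\ge\frac{r\lambda}{1-r\lambda}+rKHK_*+H\,\frac{K-\lambda}{1-\lambda}\ge M(r,K_*).
$$
In the nonatomic case, the first, third and fourth summands of his (6) give
$$
M_{\rm B}\ge\frac{r\lambda}{1-r\lambda}+\frac{rKHL}{D}K_*
+\frac{r^{\alpha_2}H}{D^2}\Bigl(\tilde\beta\,\frac{K-\lambda}{1-\lambda}+(1-\tilde\beta)\frac{r^{\alpha_1}-1}{r-1}\Bigr)\ge M(r,rK_*),
$$
because the expression in parentheses is at least $1$.

For Theorem 1.1 we have $\varepsilon=\varepsilon(r)<1/2$, and
$$
K_1=\frac1{r-1}\Bigl(1+\frac{\beta+2(\log N)/\log(R/r)}{\beta(1-2\varepsilon)}\Bigr)\ge\frac{2+2\varepsilon}{r-1}\ge\Gamma.
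$$
For Theorems 1.2 and 1.3 we have $\Gamma=r$. Here $K_2=1+1/(\gamma-\rho)\ge r$ in the atomic case, and $K_2\ge1$ in the nonatomic case. Thus $M\le M_{\rm B}$ in every case, and Theorems 1.1–1.3 of [1] follow with their original constants.

**6.2. Renewal and operator methods.** The generating functions in (6) are classical. The idea of using $b_1\ge\beta$ to bound $\Re(1-b(z))$ from below comes from [1], where it is applied in the unit disc. Multiplying a series with decreasing coefficients by a linear factor is the device behind the Eneström–Kakeya theorem; see [3] for related renewal bounds based on hazard rates. The coefficient inequality is Carathéodory's [4]. What appears to be new is the positivity of $\Re h$ on the larger disc, and with it Theorem 3.1.

The residual kernel and the formula for $\pi$ are standard [12]. The implication (8) is a form of the comparison theorem, and Proposition 4.2 rearranges the first-entrance–last-exit decomposition; for both, see [10]. The threshold $R_0$ is due to Roberts and Tweedie [13], and the bound $L(r)$ is that of [1]. Fractional powers of $V$, as in Proposition 4.1(i), appear in the tail bounds of Jerison [8]. Hervé and Ledoux [7] combine them with the residual kernel, and describe the second eigenvalue through the roots of $b(z)=1$.

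Bednorz [2] improves Baxendale's general rate by a finer study of $|c|$ on the unit circle. Jerison [8] sharpens Baxendale's Theorem 1.3 by a probabilistic argument. We do not claim that our constants dominate theirs.

**6.3. Coupling and contraction methods.** The theorem of Hairer and Mattingly [6] can be applied under (A1)–(A3) to a power $P^m$, once a large sublevel set of $V$ is shown to be small for $P^m$. The usual way is to reach $C$ and then regenerate at every remaining step. This costs a factor of order $\beta^m$, with $m$ at least of order $(1-\lambda)^{-1}$. A factor of the same kind occurs in DuPre's coupling proof of Kendall's theorem [5].

The resulting lower bounds for $1-\rho$ are exponentially small in $(1-\lambda)^{-1}$, so these arguments do not recover Baxendale's formulas. By contrast, for an atom with $\beta$ and $K>1$ fixed, (4) gives
$$
1-\rho\sim\frac{e^2\beta}{4(K-1)}(1-\lambda)^3\qquad(\lambda\uparrow1).
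$$
This is twice the value in [1], where the exponent $3$ is shown to be optimal.

## 7. A numerical example

Consider the reflecting random walk of [1], Section 8.1, which steps down with probability $p>1/2$ and up with probability $q=1-p$. Here $C=\{0\}$ is an atom, $\lambda=2\sqrt{pq}$, $K=p+\sqrt{pq}$ and $\beta=p$. Table 1 gives rounded values computed from these data alone, without using reversibility. The last column uses Remark 4.1; the corresponding constant $M_{\rm B}$ diverges as $\gamma\downarrow\rho_{\rm B}$.

**Table 1**

| $p$ | $\rho_{\rm B}$ | $\rho$ | $M$ at $\gamma=\rho$ |
|---|---|---|---|
| $2/3$ | 0.9994 | 0.9988 | 34.2 |
| $0.9$ | 0.9060 | 0.8581 | 11.6 |

## References

[1] Baxendale, P. H. (2005). Renewal theory and computable convergence rates for geometrically ergodic Markov chains. *Ann. Appl. Probab.* **15** 700–738.

[2] Bednorz, W. (2013). The Kendall's theorem and its application to the geometric ergodicity of Markov chains. arXiv:1301.1481.

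[3] Berenhaut, K. S. and Lund, R. (2001). Geometric renewal convergence rates from hazard rates. *J. Appl. Probab.* **38** 180–194.

[4] Carathéodory, C. (1907). Über den Variabilitätsbereich der Koeffizienten von Potenzreihen, die gegebene Werte nicht annehmen. *Math. Ann.* **64** 95–115.

[5] DuPre, C. (2023). Yet another quantitative Harris theorem. arXiv:2303.04239.

[6] Hairer, M. and Mattingly, J. C. (2008). Yet another look at Harris' ergodic theorem for Markov chains. arXiv:0810.2777.

[7] Hervé, L. and Ledoux, J. (2024). Explicit bounds for spectral theory of geometrically ergodic Markov kernels and applications. *Bernoulli* **30** 581–609.

[8] Jerison, D. C. (2019). Quantitative convergence rates for reversible Markov chains via strong random times. arXiv:1908.06459.

[9] Kendall, D. G. (1959). Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices. In *Probability and Statistics* (U. Grenander, ed.) 139–161. Almqvist and Wiksell, Stockholm.

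[10] Meyn, S. P. and Tweedie, R. L. (1993). *Markov Chains and Stochastic Stability.* Springer, London.

[11] Meyn, S. P. and Tweedie, R. L. (1994). Computable bounds for geometric convergence rates of Markov chains. *Ann. Appl. Probab.* **4** 981–1011.

[12] Nummelin, E. (1984). *General Irreducible Markov Chains and Non-Negative Operators.* Cambridge Univ. Press.

[13] Roberts, G. O. and Tweedie, R. L. (1999). Bounds on regeneration times and convergence rates for Markov chains. *Stochastic Process. Appl.* **80** 211–229.

[14] Rosenthal, J. S. (1995). Minorization conditions and convergence rates for Markov chain Monte Carlo. *J. Amer. Statist. Assoc.* **90** 558–566.
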